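\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Compactness of Hamiltonian Symmetries of Star Products\\
and Quantum Momentum Mappings\\ on Closed Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cinf}[1]{\mathcal C^\infty({#1})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\im}{\mathop{\mathrm{im}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\renewcommand{\d}{\mathrm{d}}

\newenvironment{PROOF}{\small{\sc Proof:}}{{\hspace*{\fill}$\square$}\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{COROLLARY}[LEMMA]{Corollary}
\newtheorem{DEFINITION}[LEMMA]{Definition}
\newtheorem{DEDUCTION}[LEMMA]{Deduction}
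\newtheorem{EXAMPLE}[LEMMA]{Example}
\renewcommand{\labelenumi}{\roman{enumi}.)}

\begin{document}
\maketitle

\begin{abstract}
We study Hamiltonian vector fields $X$ on a closed symplectic manifold
$(M,\omega)$ that are derivations of a natural star product, for
instance of a Fedosov star product. On every such manifold we prove
that the periods of the closed orbits of $X$ are periods of the
linearized flow at the zeros of $X$. We then show that the flow of $X$
is contained in a torus if $M=\mathbb CP^n$, if $M$ is a surface or a
four-manifold with $b^+=1$, or if $X$ has an isolated zero or a
non-degenerate closed orbit. If $\pi_1(M)$ is finite and the star
product is real-analytic, its full symmetry group is compact, which is
a symplectic analogue of D'Ambra's theorem. In all these cases a
Hamiltonian Lie algebra action preserving the star product comes from a
compact group, and every classical momentum mapping is the classical
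limit of a quantum momentum mapping. Hence the question of Xu, which
has a negative answer in general, has a positive answer in these cases.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{IntroSec}

Since the beginning of deformation quantization \cite{BayFla78,ArnCor83}
one has wanted to know which classical symmetries can be realized as
symmetries of a star product. Fedosov's construction \cite{Fed94} gives
an invariant star product whenever there is an invariant symplectic
connection, and in particular for every action of a compact group. To
use such a symmetry in phase space reduction \cite{Fed98} one also needs
a quantum momentum mapping. This notion was investigated by Xu
\cite{Xu98}, who asked whether the existence of a classical momentum
mapping implies that of a quantum one.

M\"uller-Bahns and Neumaier \cite{MN04} treated both problems for the
Fedosov star product built from a connection $\nabla$, a series $\Omega$
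of closed two-forms and a suitably normalized element $s$. A symplectic
vector field $X$ is a derivation exactly if it preserves these three
data, and this derivation is quasi-inner exactly if $i_X(\omega+\Omega)$
is exact. They concluded that the answer to Xu's question is negative in
general. Gutt and Rawnsley \cite{GR03} obtained the corresponding
criteria for all natural star products. Once an invariant connection is
given, invariant star products are classified by Bertelson, Bieliavsky
and Gutt \cite{BBG98}, and those with a quantum momentum mapping by
Reichert and Waldmann \cite{RW16}.

These results do not say which Hamiltonian actions possess an invariant
connection. On open manifolds many non-compact groups do, beginning with
$\mathrm{Sp}(2n,\mathbb R)$ on $\mathbb R^{2n}$. On a closed manifold
the semi-simple part of a Lie algebra of Hamiltonian vector fields is
automatically compact. The problem therefore concerns the centre, and it
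is already present for the flow of a single function $H$.

The purpose of this paper is to show that closed manifolds are very
rigid in this respect. Our basic result (Theorem \ref{IsoTheo}) holds on
every closed symplectic manifold: if a Hamiltonian flow preserves a
natural star product, then each of its closed orbits is connected to a
zero of the vector field through orbits of the same period. We go on to
prove that the flow lies in a torus in each of the following cases
(Theorems \ref{SmoothTheo} and \ref{AnaTheo}):
\begin{itemize}
\item[(A)] $M$ is $\mathbb CP^n$ with a Fubini--Study form.
\item[(B)] $\dim M\leq 4$ and every non-constant function on $M$ has a
non-constant closed Hamiltonian orbit. This includes all surfaces and
all four-manifolds with $b^+=1$ \cite[Sect.~1]{Ush12}.
\item[(C)] $M$ is arbitrary and the flow has an isolated zero or a
non-degenerate closed orbit.
\item[(D)] $\pi_1(M)$ is finite and the star product is real-analytic.
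\end{itemize}
In case (D), which covers the analytic natural star products on all flag
manifolds and toric manifolds, even the full symmetry group is compact.
Thus in these cases the familiar sufficient condition for the existence
of an invariant natural star product, a compact group, is also
necessary. As a consequence Xu's question has a positive answer there
(Theorem \ref{QmmTheo}). We do not prove compactness on all closed
manifolds; the remaining case is described at the end of the paper.

The closest earlier compactness results known to us are D'Ambra's
theorem on the isometry groups of closed simply connected analytic
Lorentz manifolds \cite{DAm88} and Gromov's theory of rigid geometric
structures \cite{Gro88}. D'Ambra also showed that compactness fails in
higher signature, so a connection with a parallel volume form is not
enough for (D). Our proof of (D) adapts her use of maximal abelian
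subgroups. Her method relies on analyticity, and the smooth results are
proved differently. In case (A) we combine Theorem \ref{IsoTheo} with
the argument by which Shelukhin \cite{She22} proved a homological
version of the Hofer--Zehnder conjecture.

Section \ref{PrelimSec} recalls the facts on natural star products,
affine maps and clean fixed point sets that we need. Section
\ref{PerSec} deals with closed orbits, and Section \ref{CompSec}
contains the compactness theorems. In Section \ref{QmmSec} we apply them
to $\mathfrak g$-invariant star products and quantum momentum mappings,
and give examples explaining our hypotheses. Some open problems are
collected at the end.

{\bf Conventions:} Unless stated otherwise, $(M,\omega)$ is a closed
connected symplectic manifold of dimension $2n$. Star products act on
complex-valued functions, whereas vector fields, classical Hamiltonians
and Lie algebras are real. The vector field $X$ of a Hamiltonian $H$ is
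defined by $i_X\omega=\d H$, and its flow is denoted by $\phi_t$.
Symplectic connections are torsion free. Periods need not be minimal.

\section{Preliminaries}
\label{PrelimSec}

A star product $\star=\sum_r\nu^rC_r$ on $\Cinf{M}[[\nu]]$, normalized
by $C_1(f,g)-C_1(g,f)=\{f,g\}$, is called {\em natural} if $C_r$ is a
differential operator of order at most $r$ in each argument. Fedosov
star products are natural. By \cite[Prop.~3.1]{GR03} the operators $C_1$
and $C_2$ of a natural star product canonically determine a symplectic
connection. We denote its real part, which is again a symplectic
connection, by $\nabla$. We call $\star$ {\em real-analytic} if $M$,
$\omega$ and $\nabla$ are real-analytic, as is the case if $C_1$ and
$C_2$ have analytic coefficients.

Since $\nabla$ is canonical, the group $\Sym(\star)$ of diffeomorphisms
preserving $\star$ is a closed subgroup of the group
$\Aut(\omega,\nabla)$ of affine symplectomorphisms. In particular, $X$
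is affine whenever $\Lie_X$ is a derivation of $\star$; for Fedosov star
products see also \cite[Thm.~3.8]{MN04}. This is the only property of
$\star$ used in Sections \ref{PerSec} and \ref{CompSec}.

For an affine symplectic vector field $X$ we put $A:=\nabla X$, i.e.
$Av=\nabla_vX$. This is a field of infinitesimally symplectic
endomorphisms, invariant under $\phi_t$. With the curvature $R$ of
$\nabla$, the equation $\Lie_X\nabla=0$ reads
\begin{equation}\label{KillEq}
\nabla_vA=R(v,X).
\end{equation}

\begin{LEMMA}\label{AffLem}
\begin{enumerate}
\item $\Aut(\omega,\nabla)$ is a Lie group. A subgroup that fixes a
point $p$ and has bounded image in $\mathrm{Sp}(T_pM)$ is relatively
compact.
\item For $\phi\in\Aut(\omega,\nabla)$ the fixed point set $\Fix(\phi)$
has finitely many components. Each component $C$ is a closed totally
geodesic submanifold, $T\phi$ is parallel along $C$, and
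$TC=\ker(T\phi-\id)$.
\item The zero set of an affine symplectic vector field $X$ has finitely
many components. Each component $F$ is a closed totally geodesic
submanifold, $A$ is parallel along $F$, and $TF=\ker A$. In normal
coordinates at $p\in F$ the flow is $e^{tA_p}$.
\end{enumerate}
\end{LEMMA}
\begin{PROOF}
Evaluation at a frame embeds the group of affine transformations as a
closed submanifold of the frame bundle \cite[Ch.~II, \S 1]{Kob72}, which
gives i.). The other statements hold because affine maps commute with
the exponential map and with parallel transport.
\end{PROOF}

In particular, a Hamiltonian of an affine vector field is a Morse--Bott
function, and $\omega$ has constant rank on each of its critical
manifolds.

\begin{DEFINITION}
An affine symplectic vector field is said to be of compact type if the
closure of its flow in $\Aut(\omega,\nabla)$ is compact, and hence a
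torus.
\end{DEFINITION}

We shall also need the following form of Weinstein's perturbation method
for clean intersections \cite{Wei73}.

\begin{LEMMA}\label{RedLem}
Let $\psi_s$ be a family of symplectomorphisms generated by Hamiltonians
$G_s$. Let $C$ be a component of $\Fix(\psi_0)$ which is a closed
submanifold with $TC=\ker(T\psi_0-\id)$. Then there are a neighbourhood
$V$ of $C$ and, for small $|s|$, smooth families of embeddings
$\sigma_s:C\to V$ and of functions $E_s$ on $C$ with the following
properties. The map $\sigma_0$ is the inclusion and $E_0=G_0|_C$. For
$s\neq0$ the fixed points of $\psi_s$ in $V$ are the images under
$\sigma_s$ of the critical points of $E_s$, and non-degenerate critical
points give non-degenerate fixed points.
\end{LEMMA}
\begin{PROOF}
In $(M\times M,\omega\oplus-\omega)$ the diagonal and the graph of
$\psi_0$ are Lagrangian and meet cleanly along $C$. With a compatible
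almost complex structure $I$, split the ambient tangent bundle along $C$
orthogonally as $TC\oplus I(TC)\oplus W$. The tangent bundles of the two
Lagrangians are $TC\oplus L_1$ and $TC\oplus L_2$, where
$W=L_1\oplus L_2\cong L_1\oplus L_1^*$. The sum of $I(TC)$ and the graph
of a fibre metric on $L_1$ is a Lagrangian complement to both.

Identify a neighbourhood of the diagonal with a neighbourhood of the
zero section of $T^*M$ in such a way that this complement is vertical.
Over a tubular neighbourhood $V\to C$ the graph of $\psi_s$ then becomes
the graph of a closed one-form. For $s=0$ this form vanishes along $C$,
and the isotopy is Hamiltonian. Hence the form is $\d f_s$, where
$f_0|_C=0$ and $\partial_sf_s|_{s=0}=\pm G_0$ on $C$.

By cleanness the Hessian of $f_0$ is non-degenerate on the fibres of
$V\to C$. After shrinking $V$, the restriction of $f_s$ to the fibre
over $x$ has a unique critical point $\sigma_s(x)$, which is
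non-degenerate. The functions $E_s:=\pm s^{-1}f_s\circ\sigma_s$ extend
smoothly to $s=0$ and have the stated properties.
\end{PROOF}

\section{Closed Orbits of Hamiltonian Derivations of $\star$}
\label{PerSec}

In this section $X$ is an affine vector field with Hamiltonian $H$. Our
aim is to show that every component of $\Fix(\phi_\tau)$ contains a zero
of $X$. The idea is that a component without zeros can be continued to
ever smaller values of $\tau$, which is absurd. The difficulty is that
during this continuation it may run into a larger component that does
contain zeros. The following lemmas allow us to pass such a value of
$\tau$.

Fix $\tau>0$ and a component $C$ of $\Fix(\phi_\tau)$. Along $C$ we
define
\[
g:=T\phi_\tau,\qquad N:=g-\id,\qquad
K_d:=\ker N\cap\im N^d\quad(d\geq0).
\]
The $K_d$ form a decreasing sequence of parallel subbundles with
$K_0=TC$ and $K_d=0$ for large $d$. They are preserved by $A$, since $A$
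commutes with $g$. The symplectic adjoint of $N$ is $-g^{-1}N$, so
$\im N^d=(\ker N^d)^\omega$. In particular $K_1$ is the kernel of
$\omega|_C$, and $K_0/K_1$ is a symplectic vector bundle. Since $X$ is
tangent to $C$, we have
\begin{equation}\label{CritEq}
x\in C\textrm{ is a critical point of }H|_C\iff X(x)\in K_1.
\end{equation}

\begin{LEMMA}\label{CurvLem}
For $v,w\in T_xC$ and $k\in(K_1)_x$ the endomorphisms $R(v,k)$ and
$u\mapsto R(u,k)w$ of $T_xM$ map $K_d$ into $K_{d+1}$ for all $d\geq0$.
\end{LEMMA}
\begin{PROOF}
Let $S'$ be one of these endomorphisms. It commutes with $g$, because
$g$ preserves $R$, $v$, $w$ and $k$. Write $k=gz-z$ and let $S$ be the
corresponding endomorphism with $z$ in place of $k$. Then
$S'=gSg^{-1}-S$. Hence $[N,S]=S'g$ commutes with $N$, and therefore
\[
[N^{d+1},S]=(d+1)S'gN^d.
\]
If $y=N^du\in K_d$, then $N^{d+1}u=0$ and $gy=y$. Applying the identity
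to $u$ gives $(d+1)S'y=N^{d+1}Su$. Since also $S'y\in\ker N$, we obtain
$S'y\in K_{d+1}$.
\end{PROOF}

\begin{LEMMA}\label{FormLem}
Let $b$ be an endomorphism of a symplectic vector space with
$\im b^d=(\ker b^d)^\omega$ for all $d$, and put
$Q_d:=\ker b\cap\im b^d$. Then $(b^du,y)\mapsto\omega(u,y)$ defines a
non-degenerate bilinear form on $Q_d/Q_{d+1}$.
\end{LEMMA}
\begin{PROOF}
Here $u$ ranges over $\ker b^{d+1}$ and $y$ over $Q_d$. The value
depends only on $b^du$, since $y$ is orthogonal to $\ker b^d$. If
$b^du\in Q_{d+1}$ we may take $u\in\im b$, and the value is zero because
$y\in\ker b$. Finally, it is zero for all $u$ if and only if
$y\in(\ker b^{d+1})^\omega=\im b^{d+1}$.
\end{PROOF}

\begin{LEMMA}\label{MBLem}
$H|_C$ is a Morse--Bott function. Each component $D$ of its critical set
is totally geodesic, satisfies $K_1|_D\subseteq TD$, and carries a
parallel positive density.
\end{LEMMA}
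\begin{PROOF}
Let $\bar X$ and $\bar A$ be the section and the endomorphism of
$K_0/K_1$ induced by $X$ and $A$. Along a geodesic $c$ in $C$, equation
(\ref{KillEq}) gives $X''=R(\dot c,X)\dot c$. By Lemma \ref{CurvLem} the
map $u\mapsto R(\dot c,u)\dot c$ preserves $K_1$, so $\bar X$ satisfies
a homogeneous linear equation of second order along $c$.

Let $x$ be a critical point of $H|_C$. The Hessian at $x$ is
$\omega(A\,\cdot,\cdot)$, and its kernel is
$Y:=\{v\in T_xC\,|\,Av\in K_1\}$. For $v\in Y$ both $\bar X$ and
$\bar X'$ vanish at the initial point of the geodesic $\exp_x(sv)$. By
(\ref{CritEq}) this geodesic consists of critical points. On the other
hand, the implicit function theorem places all critical points near $x$
in a submanifold of dimension $\dim Y$. Hence the critical set coincides
with $\exp_x(Y)$ near $x$. Thus $H|_C$ is Morse--Bott, $D$ is totally
geodesic, and $TD/K_1=\ker\bar A$.

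Along $D$ we have $X\in K_1$, so $\bar A$ is parallel along $D$ by
(\ref{KillEq}) and Lemma \ref{CurvLem}. Now apply Lemma \ref{FormLem} to
$\bar A$ and to $N$. It shows that $TD/K_1$ and $K_1$ have parallel
filtrations whose successive quotients carry parallel non-degenerate
bilinear forms. The product of the associated densities is a parallel
density on $TD$.
\end{PROOF}

This density makes it possible to use an integral formula of Bochner
type on $D$, although no invariant metric is available.

\begin{PROPOSITION}\label{DichoProp}
On each component $D$ of the critical set of $H|_C$ the vector field $X$
vanishes either everywhere or nowhere.
\end{PROPOSITION}
\begin{PROOF}
The field $X$ is tangent to $D$, and $B:=A|_{TD}$ is its covariant
derivative on $D$. For $v\in TD$, Lemma \ref{CurvLem} shows that
$B\circ R(v,X)$ is nilpotent on $TD$. So (\ref{KillEq}) implies that
$\tr B^2$ is constant on $D$. Moreover,
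\[
\nabla_v(BX)=R(v,X)X+B^2v,
\]
and the first term is a nilpotent function of $v\in TD$, again by Lemma
\ref{CurvLem}. The divergence of $BX$ with respect to the parallel
density is therefore the constant $\tr B^2$. As $D$ is closed, this
constant is zero.

Suppose that $X(p)=0$ for some $p\in D$. Then $e^{\tau B_p}=\id$, so
$B_p$ is diagonalizable with purely imaginary eigenvalues. Now
$\tr B_p^2=0$ forces $B_p=0$, and $X$ vanishes near $p$ in $D$ by Lemma
\ref{AffLem}. Hence the zero set of $X$ is open and closed in $D$.
\end{PROOF}

We can now prove the main result of this section.

\begin{THEOREM}\label{IsoTheo}
Let $X$ be a vector field with Hamiltonian $H$ on a closed symplectic
manifold, and suppose that $\Lie_X$ is a derivation of a natural star
product or, more generally, that $X$ preserves a symplectic connection.
\begin{enumerate}
\item For every $\tau>0$ and every component $C$ of $\Fix(\phi_\tau)$,
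all critical points of $H|_C$ are zeros of $X$. In particular $C$
contains a zero.
\item If $C$ contains a non-constant orbit, then at every zero $p\in C$
the map $A_p$ has a non-zero eigenvalue in
$\frac{2\pi\mathrm i}{\tau}\mathbb Z$.
\end{enumerate}
Consequently the periods of all non-constant closed orbits are integer
multiples of finitely many numbers.
\end{THEOREM}
\begin{PROOF}
Let $\mathcal T$ be the set of all $\tau>0$ for which i.) fails. We show
that $\mathcal T$ is open and closed in $[0,\infty)$. Since
$0\notin\mathcal T$, it is then empty.

Let $\tau\in\mathcal T$. By Proposition \ref{DichoProp} there are a
component $C$ of $\Fix(\phi_\tau)$ and a critical manifold $D$ of $H|_C$
on which $X$ has no zero. Choose a compact tubular neighbourhood $P$ of
$D$ in $C$ containing no other critical points, and thus no zero of $X$.
Apply Lemma \ref{RedLem} to $\psi_s=\phi_{\tau+s}$, so that $E_0=H|_C$.
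For small $|s|$ the function $E_s$ has no critical point on
$\partial P$. It does have one in $P$: by the Morse--Bott property its
fibrewise critical points form a closed manifold diffeomorphic to $D$,
on which $E_s$ attains a maximum. For small $s\neq0$ we obtain a
non-empty open and closed subset of $\Fix(\phi_{\tau+s})$ without zeros
of $X$. A maximum of $H$ on this subset shows that
$\tau+s\in\mathcal T$. So $\mathcal T$ is open.

Next let $\tau_j\in\mathcal T$ be pairwise distinct with
$\tau_j\to\tau\geq0$. Choose $x_j\in\Fix(\phi_{\tau_j})$ with
$X(x_j)\neq0$. We may assume that $x_j\to x$. If $X(x)=0$, then for
large $j$ the orbit of $x_j$ lies in a normal chart at $x$ and is a
non-constant $\tau_j$-periodic orbit of $e^{tA_x}$. But the periods of
the non-constant closed orbits of a linear flow have no accumulation
point. Thus $X(x)\neq0$, which also implies $\tau>0$. Let $C$ be the
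component of $\Fix(\phi_\tau)$ through $x$. By Lemma \ref{RedLem}, $x$
is a limit of critical points of the functions $E_{\tau_j-\tau}$, and
hence a critical point of $H|_C$. Therefore $\tau\in\mathcal T$, and i.)
is proved.

If $X|_C$ is not identically zero, then $A_p\neq0$ on $T_pC$, because an
affine vector field on a connected manifold is determined by its
one-jet. As $e^{\tau A_p}=\id$ on $T_pC$, we get ii.). The last
statement follows since the spectrum of $A$ is constant on each of the
finitely many components of the zero set.
\end{PROOF}

\section{Compactness of the Symmetries of $\star$}
\label{CompSec}

We begin with a criterion that holds on every closed symplectic
manifold. Let $X$ be an affine symplectic vector field and $F$ a
component of its zero set. Choose $r>0$ smaller than the modulus of
every non-zero eigenvalue of $A$ along $F$. The set $U$ of all points at
which $A$ has no eigenvalue of modulus $r$ is an open
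$\phi_t$-invariant neighbourhood of $F$. On $U$ let $\Pi$ be the
spectral projection of $A$ for the eigenvalues of modulus greater than
$r$. Since $A$ is invertible on $\im\Pi$, we can define
\begin{equation}\label{NewtonEq}
Z:=(A|_{\im\Pi})^{-1}\,\Pi X.
\end{equation}
Both $\Pi$ and $Z$ are smooth and $\phi_t$-invariant.

\begin{PROPOSITION}\label{SympProp}
If some component $F$ of the zero set of $X$ is a symplectic
submanifold, for instance a point, then $X$ is of compact type.
\end{PROPOSITION}
\begin{PROOF}
Along $F$ we have $\im A=(\ker A)^\omega$, so $TM|_F=TF\oplus\im A$. The
field $Z$ vanishes on $F$, and its linearization is the projection onto
$\im A$. Thus $Z$ is Euler-like along $F$. By \cite[Sect.~2]{BLM19}
there is a unique germ of a tubular neighbourhood embedding $\iota$ of
the normal bundle $\im A$ that takes the Euler vector field to $Z$.
Represent it on a fibrewise star-shaped neighbourhood $O$ of the zero
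section. By uniqueness, for each fixed $t$ we have
$\phi_t(\iota(v))=\iota(e^{tA}v)$ for all sufficiently small $v$.

Now suppose that $\phi_t(\iota(v))=\iota(w)$ for some $v,w\in O$ and some
$t$. The flow of $-Z$ commutes with $\phi_t$, so
\[
\phi_t(\iota(e^{-s}v))=\iota(e^{-s}w)\qquad\textrm{for all }s\geq0.
\]
Taking $s$ large gives $w=e^{tA}v$. This holds even if the orbit leaves
$\iota(O)$ between the times $0$ and $t$.

By Poincar\'e's recurrence theorem for $\phi_t$, almost every $v\in O$ is
therefore recurrent under $e^{tA}$. The recurrent vectors of a linear
flow lie in the sum of the eigenspaces for purely imaginary eigenvalues.
Hence $e^{tA_p}$ is bounded for some $p\in F$, and Lemma \ref{AffLem}
applies.
\end{PROOF}

A non-constant orbit of period $\tau$ is called {\em non-degenerate} if
the eigenvalue $1$ of $T\phi_\tau$ has algebraic multiplicity two along
it.

\begin{COROLLARY}\label{NondegCor}
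An affine Hamiltonian vector field with a non-degenerate closed orbit
has an isolated zero, and hence is of compact type.
\end{COROLLARY}
\begin{PROOF}
By Theorem \ref{IsoTheo} the component $C$ of $\Fix(\phi_\tau)$ through
the orbit contains a zero $p$, and $A_p$ has a pair of non-zero
eigenvalues in $\frac{2\pi\mathrm i}{\tau}\mathbb Z$. Since $T\phi_\tau$
is parallel along $C$, the eigenvalue $1$ of $e^{\tau A_p}$ has
multiplicity two. So $A_p$ is invertible.
\end{PROOF}

Following \cite{Ush12}, we call $\omega$ {\em aperiodic} if some
non-constant function on $M$ has no non-constant closed Hamiltonian
orbit. Condition (B) says that $\dim M\leq4$ and $\omega$ is not
aperiodic.

\begin{PROPOSITION}\label{FourProp}
Under condition (B) every affine Hamiltonian vector field is of compact
type.
\end{PROPOSITION}
\begin{PROOF}
Let $F$ be a component of the set on which $H$ attains its minimum,
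which we take to be $0$. By Proposition \ref{SympProp} it suffices to
exclude that $F$ is not symplectic. So assume that
$\ker A\cap\im A\neq0$ along $F$.

First let $A$ be nilpotent along $F$. Let $W$ be the component of
$\{H<\varepsilon\}$ containing $F$, with $\varepsilon$ so small that all
zeros of $X$ in $\overline W$ lie in $F$. Suppose that $W$ contains a
non-constant orbit of period $\tau$, and let $C$ be its component in
$\Fix(\phi_\tau)$. The minimum of $H$ on $C\cap\overline W$ is attained
at a point $p\in W$, and $p\in F$ by Theorem \ref{IsoTheo}~i.). This
contradicts Theorem \ref{IsoTheo}~ii.), as $A_p$ is nilpotent. Now take
$\chi\neq0$ with compact support in $(0,\varepsilon)$. The function
$\chi\circ H$ on $W$, extended by zero, shows that $\omega$ is
aperiodic, contrary to (B).

If $A$ is not nilpotent along $F$, then $\dim M=4$, the projection $\Pi$
has rank two near $F$, and $F$ is a circle. The section $\Pi X$ of
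$\im\Pi$ vanishes along $F$ with surjective derivative. Near $F$ its
zero set is thus an invariant surface $\Sigma$, and $H|_\Sigma$ has a
Morse--Bott minimum along $F$. The nearby level curves of $H|_\Sigma$
are closed orbits. Their minimal periods depend continuously on the
level. They tend to infinity as the level tends to $0$, since the curves
converge to $F$ and $X$ vanishes on $F$. Hence there are uncountably
many periods, contrary to Theorem \ref{IsoTheo}.
\end{PROOF}

For $\mathbb CP^n$ we use the barcode of filtered Floer homology with
coefficients in $\mathbb F_2$; see \cite{She22} for the definitions. Let
$\beta(\psi)$ be the boundary depth of a Hamiltonian diffeomorphism
$\psi$, i.e. the length of its longest finite bar. If $\psi$ is
non-degenerate, let $\beta_{\rm tot}(\psi)$ be the total length of its
finite bars, so that
$\beta(\psi)\leq\beta_{\rm tot}(\psi)\leq\#\Fix(\psi)\,\beta(\psi)$. We
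need four known facts.
\begin{itemize}
\item[(F1)] The boundary depths of the time-one maps of two functions
$G$, $G'$ differ by at most $\max(G-G')-\min(G-G')$ \cite{Ush13}.
\item[(F2)] For a Morse function $f$ and small $t>0$, the Floer complex
of $tf$ is its Morse complex with Novikov coefficients \cite{Flo89}. So
the boundary depth is $t$ times the length of the longest finite bar of
the sublevel filtration of $f$.
\item[(F3)] There is a constant $c$ with $\beta(\psi)\leq c$ for all
$\psi$. This is \cite[Thm.~B]{She22}, which applies because the quantum
homology of $\mathbb CP^n$ is a field.
\item[(F4)] If $\psi^2$ is non-degenerate, then
$2\beta_{\rm tot}(\psi)\leq\beta_{\rm tot}(\psi^2)$
\cite[Thm.~D]{She22}.
\end{itemize}

\begin{PROPOSITION}\label{CPProp}
For every smooth symplectic connection on $\mathbb CP^n$, every affine
Hamiltonian vector field is of compact type.
\end{PROPOSITION}
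\begin{PROOF}
We may assume that $H$ is not constant. Let $F$ be a component of the
set on which $H$ is minimal, and let $b>0$ be the distance from the
minimum to the next critical value. We claim that
$H_*(F;\mathbb F_2)\to H_*(\mathbb CP^n;\mathbb F_2)$ is injective.

If not, the sublevel filtration of $H$ has a finite bar of length at
least $b$. A Morse function $f$ with $|f-H|\leq b/8$ then has a finite
bar of length at least $3b/4$. By (F1) and (F2),
$\beta(\phi_t)\geq tb/2$ for all small $t>0$. By Theorem \ref{IsoTheo}
we can fix such a $t$ for which $\Fix(\phi_{kt})$ equals the zero set
$\mathcal Z$ of $X$ for all integers $k\geq1$.

Choose a function $h$ whose restriction to $\mathcal Z$ is Morse, with
$m$ critical points, and let $\psi_s$ be the time-$t$ map of $H+sh$. Fix
$k=2^j$. At $s=0$ the family $\psi_s^k$ is generated by
$\int_0^{kt}h\circ\phi_{-u}\,\d u$, which equals $kth$ on $\mathcal Z$.
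By Lemmas \ref{AffLem} and \ref{RedLem}, for small $s\neq0$ the map
$\psi_s^k$ has exactly $m$ fixed points, all non-degenerate. By (F1) we
may also assume that $\beta(\psi_s)\geq tb/4$. Using (F4) $j$ times and
then (F3), we get
\[
2^j\,\frac{tb}{4}\leq2^j\beta_{\rm tot}(\psi_s)
\leq\beta_{\rm tot}(\psi_s^k)\leq mc.
\]
Since $t$, $b$, $m$ and $c$ do not depend on $j$, this is impossible for
large $j$. The claim follows.

In particular $H_1(F;\mathbb F_2)=0$, so $F$ is orientable. Its
fundamental class is non-zero modulo two in $\mathbb CP^n$. Hence
$\dim F=2d$ is even and $\int_F\omega^d\neq0$. As $\omega|_F$ has
constant rank, $F$ is symplectic, and Proposition \ref{SympProp}
applies.
\end{PROOF}

Together these statements give our result for smooth star products.

\begin{THEOREM}\label{SmoothTheo}
Let $X$ be a Hamiltonian vector field on a closed symplectic manifold
such that $\Lie_X$ is a derivation of a natural star product $\star$. In
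each of the cases (A), (B) and (C), the closure of the flow of $X$ in
$\Sym(\star)$ is a torus.
\end{THEOREM}

We turn to the analytic case. Let $M$ be closed, simply connected and
analytic, and consider the structure formed by an analytic symplectic
form, an analytic symplectic connection and finitely many analytic
vector fields. This is a rigid unimodular structure of algebraic type.
By Gromov's theorems \cite[3.5 and 3.7.A]{Gro88} (see also
\cite{DAm88,An12}) the following holds:
\begin{itemize}
\item[(G)] The automorphism group of such a structure and all its
isotropy groups have finitely many components, and its orbits are
locally closed.
\end{itemize}

\begin{THEOREM}\label{AnaTheo}
Let $(M,\omega)$ be a closed real-analytic symplectic manifold with
finite fundamental group, and let $\nabla$ be a real-analytic symplectic
connection. Then $\Aut(\omega,\nabla)$ is compact. In particular
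$\Sym(\star)$ is compact for every real-analytic natural star product on
$M$.
\end{THEOREM}
\begin{PROOF}
The lifts of all automorphisms to the universal cover form a closed
subgroup of the automorphism group of the cover. So we may assume that
$M$ is simply connected. By (G) the group $\Aut(\omega,\nabla)$ has
finitely many components. A connected non-compact Lie group contains a
closed subgroup isomorphic to $\mathbb R$. It therefore suffices to show
that every maximal abelian subalgebra $\mathfrak a$ of its Lie algebra
generates a compact group.

Affine vector fields of $\nabla$ are analytic, so we may add a basis of
$\mathfrak a$ to the structure. By maximality, the automorphism group of
the enlarged structure has Lie algebra $\mathfrak a$. Write its identity
component as $\mathsf A=\mathbb T\times\mathbb R^d$ with a torus
$\mathbb T$. By (G), each isotropy group $\mathsf A_x$ has finitely many
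components and each orbit is homeomorphic to $\mathsf A/\mathsf A_x$.

Almost every $x$ is recurrent under each of the $d$ coordinate subgroups
of $\mathbb R^d$. For such $x$ these subgroups have relatively compact
images in the abelian Lie group $\mathsf A/\mathsf A_x$, so this group
is compact. The projection of $\mathsf A_x$ to $\mathbb R^d$ is then a
closed cocompact subgroup with finitely many components, and hence all
of $\mathbb R^d$. Thus $\mathsf Ax=\mathbb Tx$ for almost every $x$. For
fixed $a\in\mathsf A$ the condition $ax\in\mathbb Tx$ is closed in $x$,
so this equality holds for all $x$.

A vector field generating a dense subgroup of $\mathbb T$ is
Hamiltonian, since $M$ is simply connected, and so it has a zero $p$.
This point is fixed by $\mathbb T$, and therefore by $\mathsf A$. In
normal coordinates at $p$ every $a\in\mathsf A$ is linear and maps each
sufficiently small vector into its own $\mathbb T$-orbit. Hence
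$\mathsf A$ preserves a $\mathbb T$-invariant scalar product on $T_pM$.
Being closed, $\mathsf A$ is compact by Lemma \ref{AffLem}.
\end{PROOF}

\section{$\mathfrak g$-invariant Star Products and Quantum Momentum
Mappings}
\label{QmmSec}

We use the definitions of \cite{Xu98,MN04}. Let $\mathfrak g$ be a
finite-dimensional real Lie algebra and $\xi\mapsto X_\xi$ an
anti-homomorphism into the symplectic vector fields. A {\em classical
momentum mapping} is a linear map $J_0:\mathfrak g\to\Cinf{M}$ with
$\d J_0(\xi)=i_{X_\xi}\omega$ and
$\{J_0(\xi),J_0(\eta)\}=J_0([\xi,\eta])$. A star product $\star$ is
{\em $\mathfrak g$-invariant} if all $\Lie_{X_\xi}$ are derivations of
$\star$. A {\em quantum momentum mapping} is a linear map
$J:\mathfrak g\to\Cinf{M}[[\nu]]$ with
\begin{equation}\label{QmmEq}
-\Lie_{X_\xi}=\frac1\nu\ad_\star(J(\xi))\qquad\textrm{and}\qquad
\frac1\nu[J(\xi),J(\eta)]_\star=J([\xi,\eta]).
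\end{equation}
The star product is {\em strongly invariant} if one can take $J=J_0$.
For a Lie algebra action, condition (C) is understood to hold for at
least one of the fields $X_\xi$.

The second half of the next proof is the familiar argument for compact
groups (cf.\ \cite{Fra59,MN04,RW16}). What is new is that compactness
follows from the invariance of the star product.

\begin{THEOREM}\label{QmmTheo}
Let $\mathfrak g$ act on a closed symplectic manifold with a classical
momentum mapping $J_0$, and let $\star$ be a $\mathfrak g$-invariant
natural star product. Assume one of the conditions (A)--(D). Then the
flows of all $X_\xi$ lie in a compact subgroup of $\Sym(\star)$, and
$\star$ admits a quantum momentum mapping $J=J_0+O(\nu)$.
\end{THEOREM}
\begin{PROOF}
The $L^2$ scalar product of Hamiltonians with mean value zero is
invariant under Poisson brackets. So the Lie algebra of the $X_\xi$ is
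the direct sum of a compact semi-simple algebra $\mathfrak s$ and its
centre $\mathfrak z$. By Weyl's theorem $\mathfrak s$ generates a
compact group.

In the cases (A), (B) and (D), every $Y\in\mathfrak z$ is of compact
type by Theorems \ref{SmoothTheo} and \ref{AnaTheo}. In case (C), some
$X_\xi$ has a non-degenerate zero by Lemma \ref{AffLem} and Corollary
\ref{NondegCor}. The same then holds for $X_\xi+\varepsilon Y$ with
small $\varepsilon\neq0$. These two commuting fields are of compact
type, and hence so is $Y$. In all cases, the group generated by
$\mathfrak s$ and the tori generated by a basis of $\mathfrak z$ commute
with each other. Their product is a compact connected group
$K\subseteq\Sym(\star)$ containing all the flows.

Since $K$ preserves a connection, \cite[Prop.~4.1]{BBG98} gives a
$K$-equivariant equivalence between $\star$ and a Fedosov star product
built from an invariant connection and an invariant series
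$\Omega\in\nu Z^2_{\mbox{\rm\tiny dR}}(M)[[\nu]]$. Such an equivalence
transports quantum momentum mappings without changing their classical
limit. So we may assume that $\star$ is this Fedosov star product. Put
$\tilde\omega:=\omega+\Omega$. By \cite[Ded.~4.4, Prop.~4.8]{MN04}, the
first equation in (\ref{QmmEq}) is equivalent to
$\d J(\xi)=i_{X_\xi}\tilde\omega$. The defect in the second equation is
then the constant
\[
\lambda(\xi,\eta)=\tilde\omega(X_\xi,X_\eta)-J([\xi,\eta]).
\]

As $X_\xi$ generates a torus, $J_0(\xi)$ is a Morse--Bott function with
even indices (cf.\ \cite{Fra59}). Every loop in $M$ is therefore
homotopic to a loop in the set on which $J_0(\xi)$ is minimal. The
closed form $i_{X_\xi}\tilde\omega$ vanishes on that set, so it is
exact. Let $J'(\xi)$ be its unique primitive with
$\int_MJ'(\xi)\,\tilde\omega^n=0$. Then $J'$ is linear. The function
$\tilde\omega(X_\xi,X_\eta)=-\Lie_{X_\xi}J'(\eta)$ also has integral
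zero against the invariant form $\tilde\omega^n$. Hence $\lambda=0$, and
$J'$ is a quantum momentum mapping.

The difference between $J_0$ and the classical limit of $J'$ is a linear
map from $\mathfrak g$ to the constants that vanishes on
$[\mathfrak g,\mathfrak g]$. Adding it to $J'$ gives $J$.
\end{PROOF}

\begin{DEDUCTION}
Let $M$ be $\mathbb CP^n$, a closed surface, or a closed symplectic
four-manifold with $b^+=1$. For an action of $\mathfrak g$ with a
classical momentum mapping $J_0$ the following are equivalent:
\begin{enumerate}
\item There is a $\mathfrak g$-invariant natural star product.
\item There is a strongly invariant natural star product.
\item Every equivalence class of star products contains a
$\mathfrak g$-invariant natural star product with a quantum momentum
mapping $J=J_0+O(\nu)$.
\item The flows of the $X_\xi$ lie in a compact Lie group of
symplectomorphisms.
\end{enumerate}
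\end{DEDUCTION}
\begin{PROOF}
Each of ii.) and iii.) implies i.), and i.) implies iv.) by Theorem
\ref{QmmTheo}. Assume iv.). Averaging gives an invariant symplectic
connection and an invariant representative $\Omega$ of every class in
$\nu H^2_{\mbox{\rm\tiny dR}}(M)[[\nu]]$. The corresponding Fedosov star
products represent all equivalence classes, so Theorem \ref{QmmTheo}
gives iii.). The choice $\Omega=0$ gives ii.) by \cite[Cor.~4.7]{MN04}.
\end{PROOF}

The following examples show why we consider closed manifolds,
Hamiltonian vector fields and real Lie algebras.

\begin{EXAMPLE}
\begin{enumerate}
\item The geodesic flow on the cotangent bundle of a flat torus
preserves the Weyl--Moyal product. Its Hamiltonian is proper, but every
positive number is a period. So Theorem \ref{IsoTheo} fails if only the
energy levels are compact.
\item Let $e_1,\dots,e_4$ be the left-invariant frame on the
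Kodaira--Thurston nilmanifold whose only non-trivial bracket is
$[e_1,e_2]=e_3$, and let $\omega=e^1\wedge e^3+e^2\wedge e^4$. The field
$e_2$ is symplectic but not Hamiltonian. It preserves the connection
$\nabla_{e_i}e_j=\frac12[e_i,e_j]$, hence also the symplectic connection
canonically associated to it, and thus a Fedosov star product. The
derivative of its flow is unbounded.
\item On $(\mathbb R/2\pi\mathbb Z)^2$ with $\omega=\d x\wedge\d y$
consider the complex symplectic connection
\[
\nabla_{\partial_x}\partial_x=0,\qquad
\nabla_{\partial_x}\partial_y=\nabla_{\partial_y}\partial_x
=-\tfrac{\mathrm i}{3}\partial_x,\qquad
\nabla_{\partial_y}\partial_y=\tfrac{\mathrm i}{3}\partial_y.
\]
A field $f(y)\partial_x$ is affine if and only if $f''=\mathrm if'$.
Thus the complex Hamiltonian field $X=e^{\mathrm iy}\partial_x$ is
affine. For $\Omega=\nu e^{-\mathrm iy}\omega$ the form
$i_X\Omega=\nu\,\d y$ is closed but not exact. By \cite[Ded.~4.2 and
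4.4]{MN04} the resulting Fedosov star product is invariant under $X$ and
has no quantum momentum mapping.
\end{enumerate}
\end{EXAMPLE}

\section*{Outlook and open Problems}

Our results leave the following questions open.
\begin{enumerate}
\item We conjecture that every affine Hamiltonian vector field on a
closed symplectic manifold is of compact type. Theorem \ref{QmmTheo}
would then hold without the conditions (A)--(D). In a counterexample no
critical manifold of $H$ could be symplectic, and all closed orbits
would be degenerate, with periods as in Theorem \ref{IsoTheo}. In
dimension four the symplectic form would have to be aperiodic. Such
forms exist \cite{Ush12}, and closed orbits alone do not seem to settle
this case.
\item It would be interesting to know whether Theorem \ref{AnaTheo}
holds for smooth connections. Even on $\mathbb CP^n$ our smooth
arguments concern flows and give no control of the number of components
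of $\Sym(\star)$.
\item Naturality was used to obtain an invariant connection. We do not
know whether Theorem \ref{IsoTheo} extends to all differential star
products.
\end{enumerate}

\end{document}
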